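# A maximum principle for the cyclic symmetry of the scaled simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas and Williams constructed an equivariant bijection from the alcoves of the $m$-fold dilated fundamental alcove of type $A_k$ to the words of length $k+1$ over $\mathbb Z/m$ with sum $-1$. We give a short, self-contained proof that their map is a bijection. We write the map in terms of the barycentre of an alcove, and prove injectivity by a discrete maximum principle. The same argument gives an explicit inverse. Cyclic sieving and the bijectivity of the modular sweep map follow.

## 1. Introduction

Fix $m,k\ge1$ and put $n=k+1$. In $\mathbb R^n/\mathbb R(1,\dots,1)$, with coordinates $p_0,\dots,p_{n-1}$, the *alcoves* are the open regions cut out by the hyperplanes $p_i-p_j\in\mathbb Z$ for $i\neq j$. Let $\mathcal Z=\mathcal Z_m^k$ be the set of alcoves in the simplex
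$$p_0<p_1<\dots<p_{n-1}<p_0+m,$$
which is the $m$-fold dilation of the fundamental alcove. Its cyclic symmetry is
$$\rho(p_0,\dots,p_{n-1})=(p_1,\dots,p_{n-1},p_0+m).$$
This map permutes the $n$ facets cyclically and preserves the hyperplane arrangement, so it acts on $\mathcal Z$.

Let $\mathcal W=\mathcal W_m^k$ be the set of words $w_0\cdots w_{n-1}$ over $\{0,\dots,m-1\}$ with sum congruent to $-1$ modulo $m$.

**Theorem** (Thomas and Williams [TW14, Theorem 1.1]). *There is an explicit bijection $w:\mathcal Z\to\mathcal W$, with an explicit inverse, that carries $\rho$ to left rotation of words.*

### Previous work

Suter [S] found the symmetry for $m=2$, and Berg and Zabrocki extended it to all $m$ (see [BWZ]). For $m=2$, Reiner conjectured cyclic sieving and Stanton conjectured the theorem. Williams proved that case and defined the map for all $m$, and Visontai inverted it for $m=3$. This history is told in [TW14, §2].

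The proof in [TW14] passes from alcoves through cores and abaci to words. It then proves surjectivity with three algorithms. One divides a word into an "equitable" sequence of blocks, another repairs this to a "successful" division, and a third reads off a preimage.

The simplest proof of bijectivity that I know of in the literature is the streamlined version in [TW18], which uses an idea of Aigner, Ceballos and Sulzgruber. It is stated for the equivalent *modular sweep map*. It constructs the rightmost equitable partition by an algorithm and shows that this partition is successful.

Garsia and Xin [GX] and Wang, Xin and Zhang [WXZ] give related algorithmic proofs for sweep maps on Dyck paths. McCammond, Thomas and Williams [MTW] invert the zeta map on rational parking functions using a non-expansive map and Brouwer's fixed point theorem.

### What is new

The contribution is a simpler proof, for all $m$ and $k$ and for the same map as in [TW14]. It rests on two points.

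1. We read the word directly from the barycentre of the alcove. A letter $w_i$ becomes an interval of length $1+nw_i$, and no two intervals start at the same point. Cores, blocks, and the distinction between equitable and successful partitions all disappear.
2. We prove injectivity instead of surjectivity. Given two preimages of a word, translate one until it touches the other from below. The contact then propagates to every coordinate (Lemma 2).

The proof of bijectivity uses no algorithm and no outside result. It occupies Sections 2 and 3, together with the inverse. Section 4 identifies the map with that of [TW14] and derives the consequences.

Some ingredients are borrowed. Encoding alcoves by integer sequences is the standard affine permutation model. The constant covering number in Lemma 1 is a form of the equitability condition of [TW14], and the language of scheduling comes from [TW18, §1.1]. Computing an inverse by raising coordinates without overshooting also occurs in [TW14, TW18, GX].

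## 2. The map

Put $L=mn$. A *schedule* is a sequence of integers $(X_i)_{i\in\mathbb Z}$ with $X_{i+n}=X_i+L$ for all $i$. It need not be increasing.

### Alcoves as schedules

Consider the points $\frac1n(P_0,\dots,P_{n-1})$, where the $P_i$ are integers that are pairwise incongruent modulo $n$. These points lie on no hyperplane, and each alcove contains exactly one of them, its barycentre.

To see this, note that permuting coordinates and adding integer vectors preserve both the arrangement and this set of points. These operations move any alcove to the fundamental one: take fractional parts and sort. In the fundamental alcove, $P_0<\dots<P_{n-1}<P_0+n$ forces $P_i=P_0+i$, which gives a single point.

Extending by $P_{i+n}=P_i+L$, we obtain the following description.

> An element of $\mathcal Z$ is a strictly increasing schedule $P$ with $P_0,\dots,P_{n-1}$ pairwise incongruent modulo $n$, taken up to adding a constant. The symmetry is the shift $(\rho P)_i=P_{i+1}$.

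If we normalize $P_0=0$, then
$$\{P_0,\dots,P_{n-1}\}=\{nx_c+c:0\le c\le k\},\tag{1}$$
where $x_0=0$ and $x_1,\dots,x_k\in\{0,\dots,m-1\}$ are arbitrary. Hence $|\mathcal Z|=m^k=|\mathcal W|$.

### The word of an alcove

Let $P\in\mathcal Z$. In each residue class modulo $n$, the terms of $P$ form one arithmetic progression with difference $L$. Define $a_i$ by letting $P_i+a_i$ be the first term after $P_i$ that is congruent to $P_i+1$ modulo $n$. Then $a_{i+n}=a_i$, and
$$a_i=1+nw_i\qquad\text{with }0\le w_i<m.$$
Set
$$w(P)=w_0w_1\cdots w_{n-1}.$$
Adding a constant to $P$ does not change this word. Shifting $P$ rotates it to the left. So $w$ is well defined and equivariant.

Two disjoint progressions with the same difference interlace. Therefore, for each $j$, there is exactly one $i$ with $P_i+a_i=P_j$. Call $i$ the *predecessor* of $j$. It satisfies $i<j$ and $P_i\equiv P_j-1\pmod n$.

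*Example.* Let $m=4$, $n=3$ and $P=(\dots,0,5,7,12,17,19,\dots)$, with $P_0=0$. The steps are $0\to7$, $5\to12$ and $7\to17$. Thus $(a_0,a_1,a_2)=(7,7,10)$ and $w(P)=223$.

## 3. Proof of the theorem

Fix $P\in\mathcal Z$, with $a_i$ and $w_i$ as above. Put
$$r=\frac{a_0+\dots+a_{n-1}}{L}=\frac{1+w_0+\dots+w_{n-1}}{m}.$$
For any schedule $X$ and any $j\in\mathbb Z$, define the finite set
$$B_j(X)=\{\,i<j: X_i+a_i>X_j\,\}.$$
If job $i$ starts at time $X_i$ and takes time $a_i$, then $B_j(X)$ is the set of lower-numbered jobs that are unfinished when job $j$ starts. Both $r$ and the function $B_j$ depend on $P$ only through the word $w(P)$.

Directly from the definition, for any schedules $X$ and $Y$,
$$X\le Y\text{ termwise and }X_j=Y_j\quad\Longrightarrow\quad B_j(X)\subseteq B_j(Y).\tag{2}$$

**Lemma 1.** *We have $|B_j(P)|=r-1$ for every $j$. In particular $r$ is an integer, so $w(P)\in\mathcal W$.*

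*Proof.* Consider the intervals $I_i=[P_i,P_i+a_i)$ for $i\in\mathbb Z$. At each term of $P$, exactly one interval starts and exactly one ends. There are no other endpoints. So every real number lies in the same number of intervals.

This number is $r$, because for each $0\le i<n$ the translates $I_{i+tn}=I_i+tL$ contribute total length $a_i$ to $[0,L)$.

Since $P$ is strictly increasing, the intervals containing $P_j$ are $I_j$ and the $I_i$ with $i\in B_j(P)$. ∎

**Lemma 2 (maximum principle).** *If a schedule $X$ satisfies $|B_j(X)|\le r-1$ for every $j$, then $X-P$ is constant.*

*Proof.* The sequence $X-P$ has period $n$. Adding a constant to $X$ does not change the sets $B_j(X)$, so we may assume that $\min(X-P)=0$.

Suppose that $X_j=P_j$. By (2) we have $B_j(P)\subseteq B_j(X)$, and Lemma 1 forces equality. The predecessor $i$ of $j$ is not in $B_j(P)$, so it is not in $B_j(X)$. Since $i<j$, this means
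$$X_i+a_i\le X_j=P_j=P_i+a_i.$$
As $X\ge P$, we get $X_i=P_i$.

So equality passes from an index to its predecessor. Each such step lowers the residue of the term of $P$ modulo $n$ by one. Successive predecessors therefore visit every class of indices modulo $n$, and $X=P$. ∎

**Bijectivity.** Suppose that $Q\in\mathcal Z$ and $w(Q)=w(P)$. Lemma 1, applied to $Q$, gives $|B_j(Q)|=r-1$ for all $j$. By Lemma 2, $Q-P$ is constant, so $P$ and $Q$ are the same alcove. Thus $w$ is injective. Since $|\mathcal Z|=|\mathcal W|$, it is an equivariant bijection.

**The inverse.** Given a word in $\mathcal W$, form $a_i$, $r$ and $B_j$ from it, and apply the following rule.

> Start from the schedule with $X_0=\dots=X_{n-1}=0$. While some $j\in\{0,\dots,n-1\}$ has $|B_j(X)|\ge r$, choose any such $j$ and add $1$ to $X_{j+tn}$ for all $t\in\mathbb Z$.

We know that the word equals $w(P)$ for some $P$, which we normalize by $P_0=0$. We claim that the rule stops at $X=P$.

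Initially $X\le P$. If $X\le P$ and $X_j=P_j$, then $|B_j(X)|\le r-1$ by (2) and Lemma 1, so $j$ cannot be chosen. Hence $X\le P$ throughout, and the rule stops. At that point $|B_j(X)|\le r-1$ for all $j$, by periodicity, so $X-P$ is constant by Lemma 2. The constant is zero because $0\le X_0\le P_0=0$.

The number of steps is exactly $P_0+\dots+P_{n-1}$, which is less than $mn^2$. This completes the proof of the theorem. ∎

*Example.* For $m=4$ and the word $223$, we have $(a_0,a_1,a_2)=(7,7,10)$ and $r=2$. Initially jobs $0$ and $1$ both end at time $7$, so we can raise $X_2$ to $7$. Now job $-1$ ends at time $7-12+10=5$ and job $0$ ends at time $7$, so we can raise $X_1$ to $5$. The rule stops at $(0,5,7)$.

## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1. The map is that of Thomas and Williams

In [TW14, §§5–6], alcoves are encoded by words $x=x_1\cdots x_k$ over $\mathbb Z/m$. Put $x_n=m-1$. The *extended word* of $x$ has length $L$, with the letter $x_c-j$ in position $nj+c$, for $1\le c\le n$ and $0\le j<m$. The cyclic action $\phi$ rotates the extended word so that its leftmost zero comes last, and keeps the first $k$ letters. The map of [TW14] lists the first letters of $x,\phi x,\dots,\phi^kx$.

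Match $x$ with $P$ by (1). The zeros of the extended word are in positions $P_1,\dots,P_n$, and these positions determine it. The action $\phi$ subtracts $P_1$ from all positions modulo $L$, so $\phi=\rho$.

The first letter $x_1$ is the letter $w_0$ of $w(P)$, since $a_0=nx_1+1$. By equivariance, the first letter of $\phi^ix$ is $w_i$. So the two maps agree.

### 4.2. The modular sweep map

For $u=u_1\cdots u_k\in\{0,\dots,m-1\}^k$, let $\ell_j\in\{0,\dots,m-1\}$ be the residue of $u_1+\dots+u_j$ modulo $m$, with $\ell_0=0$. The word $\operatorname{sweep}_m(u)$ lists the letters $u_j$ in decreasing lexicographic order of $(\ell_j,j)$.

**Corollary 3** ([TW18, Theorem 1.4]). *The map $\operatorname{sweep}_m$ is a bijection of $\{0,\dots,m-1\}^k$.*

*Proof.* Normalize alcoves by $P_{n-1}=L-1$. Then
$$\{P_0,\dots,P_{n-1}\}=\{ny_c+c:0\le c\le k\},$$
where $y_k=m-1$ and $y_0,\dots,y_{k-1}\in\{0,\dots,m-1\}$ are arbitrary. So setting $y_c=m-1-\ell_{k-c}$ defines a bijection $u\mapsto P$ onto $\mathcal Z$.

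For $c<k$, the term $ny_c+c$ carries the letter $y_{c+1}-y_c\equiv u_{k-c}\pmod m$. Increasing order of these terms is decreasing lexicographic order of $(\ell_{k-c},k-c)$. The term with $c=k$ comes last. Hence $\operatorname{sweep}_m(u)$ is $w(P)$ with its last letter deleted. Deleting the last letter is a bijection $\mathcal W\to\{0,\dots,m-1\}^k$. ∎

This also covers the more general bijection $f\circ p$ of [TW14, §7]. That map sends a word $x_1\cdots x_N$ to $\operatorname{sweep}_m(x_N-x_{N-1},\dots,x_2-x_1,x_1)$, with differences taken modulo $m$.

### 4.3. Cyclic sieving

**Corollary 4** ([TW14]). *Let $F(q)=\prod_{i=1}^k\frac{1-q^{mi}}{1-q^i}$. If $d\mid n$ and $\zeta$ is a primitive $d$-th root of unity, then $\rho^{n/d}$ fixes exactly $F(\zeta)$ alcoves of $\mathcal Z$. That is, $(\mathcal Z,F(q),C_n)$ exhibits the cyclic sieving phenomenon of [RSW].*

*Proof.* By the theorem, we may count fixed words instead. These consist of $d$ copies of a word of length $n/d$ whose sum $s$ satisfies $ds\equiv-1\pmod m$. With $g=\gcd(d,m)$, there are $m^{n/d-1}$ of them if $g=1$, and none otherwise.

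If $g>1$, the factor of $F$ with $i=d/g$ vanishes at $\zeta$. If $g=1$, each of the $n/d-1$ factors with $d\mid i$ takes the value $m$. The remaining factors have product $1$, because multiplication by $m$ permutes the nonzero residues modulo $d$. ∎

### 4.4. Existence alone

If one wants only some equivariant bijection, rather than the particular map $w$, then Section 2 already suffices.

For $P\in\mathcal Z$ and $c\in\mathbb Z/n$, let $b_c$ be the letter $w_i$ carried by the terms $P_i\equiv c\pmod n$. Put
$$D(P)=b_{P_0}b_{P_0+1}\cdots b_{P_0+k}.$$
In the coordinates (1),
$$D(P)\equiv(x_1,\ x_2-x_1,\ \dots,\ x_k-x_{k-1},\ -1-x_k)\pmod m,$$
so $D$ is a bijection $\mathcal Z\to\mathcal W$.

The word $D(\rho^iP)$ is $D(P)$ rotated left by $P_i-P_0$ places, and these amounts run through all residues modulo $n$. So $D$, though not equivariant in general, maps each orbit onto an orbit. Choose one $P$ in each orbit, and send $\rho^iP$ to the $i$-th left rotation of $D(P)$. Corresponding orbits have equal size, so this is a well-defined equivariant bijection.
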